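\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,url}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\nn}{\mathrm{n}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
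\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[On Darmon's big image conjecture]{On Darmon's big image conjecture \\ for Frey varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darmon's program derives results on the generalized Fermat equation from a conjecture asserting that abelian varieties with real multiplication have big residual Galois images. We prove a converse for the Frey varieties used in the program. If the mod~$\Fp$ image of the fibre at $t$ does not contain $\SL_2(\F_p)$, then $t$ comes from a solution of a generalized Fermat equation whose coefficients have very small radical. This is unconditional, and a version of it holds with absolute constants for all signatures of odd primes at once.

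As an application, we show that a weak form of the $abc$ inequality implies the Borel and Cartan cases of Darmon's conjecture for the Frey varieties of signatures $(p,p,r)$, $(r,r,p)$ and $(r,s,p)$, for all odd primes $r,s$. The main tool is a form of Weil's decomposition theorem whose error term depends on the covering only through radii of convergence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The generalized Fermat equation}

Darmon~\cite{Darmon} proposed to study the equation
\begin{equation}\label{E:GFE}
Ax^{e_0}+By^{e_1}=Cz^{e_\infty}, \qquad \frac1{e_0}+\frac1{e_1}+\frac1{e_\infty}<1,
\end{equation}
by means of families of abelian varieties with real multiplication over $U=\PP^1\setminus\{0,1,\infty\}$. To a solution he attaches the fibre at $t=Ax^{e_0}/Cz^{e_\infty}$. Billerey, Chen, Dieulefait and Freitas~\cite{BCDF} made this approach practical in signature $(r,r,p)$, and Mocanu, Pacetti and Villagra Torcomian~\cite{MPV} have completed its modularity step.

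The trivial solutions of~\eqref{E:GFE} give residual representations that are reducible or dihedral. In order to separate them from the other solutions, the program relies on the following analogue of Serre's uniformity question \cite[Conjecture~4.1]{Darmon}.

\begin{conjecture}\label{C:Darmon}
Fix a number field $L$ and a totally real field $F$. For all primes $\Fp$ of $F$ of large enough norm, and all abelian varieties $A/L$ of dimension $[F:\Q]$ with $\End_L(A)\otimes\Q=\End_{\Lbar}(A)\otimes\Q=F$, the image of $\rhobar_{A,\Fp}$ contains $\SL_2(\F_\Fp)$.
\end{conjecture}

The applications use it only for Frey varieties, and only to exclude Borel subgroups and normalizers of Cartan subgroups. The Cartan case is singled out as \cite[Conjecture~1.3]{BCDF}; see also~\cite{CPV} for other signatures. Irreducibility is known under local hypotheses, such as potentially good reduction at a fixed prime \cite{BCDF17}, \cite[\S6]{BCDF}.

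A proof of Beal's conjecture, which is the case $A=B=C=1$ of~\eqref{E:GFE} with all exponents at least~$3$, has just been announced by OpenAI; see the accounts in~\cite{AMP,Chiba}. We do not use it. Its statement does not settle Conjecture~\ref{C:Darmon} for Frey families, since the conjecture concerns all the fibres and not only those attached to solutions.

\subsection{A converse to Darmon's program}

We show that a fibre with small image is always attached to a solution of~\eqref{E:GFE}, once coefficients of small radical are allowed.

Let $L$ be a number field and $t\in U(L)$. Write $\hh(t)$ for the absolute logarithmic height of $(t:1-t:1)$. For a finite place $v$ of $L$, put $\deg v=\log\Norm(v)/[L:\Q]$ and
\[
m_v(t,0)=\max(0,v(t)),\qquad m_v(t,1)=\max(0,v(1-t)),\qquad m_v(t,\infty)=\max(0,-v(t)).
\]
For a triple $\ee=(e_0,e_1,e_\infty)$ of positive integers, define the \emph{radical} and the \emph{defect} of $t$ by
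\[
\nn(t)=\sum_{(v,i)\,:\ m_v(t,i)>0}\deg v,\qquad\qquad
\dd_\ee(t)=\sum_{(v,i)\,:\ e_i\,\nmid\, m_v(t,i)}\deg v ,
\]
where $i$ runs over $\{0,1,\infty\}$. When $L=\Q$, every $t$ is attached to a solution of~\eqref{E:GFE} with coprime terms and with $A,B,C$ free of $e_0$-th, $e_1$-th and $e_\infty$-th powers respectively, and then $\dd_\ee(t)=\log\rad(ABC)$. For a typical $t$ this is about $3\hh(t)$. In general $\sum_v m_v(t,i)\deg v\le\hh(t)$, so
\begin{equation}\label{E:radical}
\nn(t)\le\Big(\frac1{e_0}+\frac1{e_1}+\frac1{e_\infty}\Big)\hh(t)+\dd_\ee(t).
\end{equation}

Frey families are defined in Subsection~\ref{S:families}. Their signature is a triple $\ee$ whose entries are odd primes or $\infty$, and $\ee(p)$ denotes the triple obtained on replacing $\infty$ by $p$. They include Darmon's varieties for the signatures $(p,p,r)$, $(r,r,p)$ and $(r,s,p)$, as well as the Jacobians of Kraus' curves studied in~\cite{BCDF}. We say that a representation with values in $\GL_2(\Fbar_p)$ has \emph{small image} if its image contains no conjugate of $\SL_2(\F_p)$.

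\begin{theorem}\label{T:converse}
Let $\calA$ be a Frey family of signature $\ee$ over $L$, with real multiplication by $F$. There is a constant $c=c(\calA)$ with the following property. Let $t\in U(L)$ satisfy $\End_{\Lbar}(\calA_t)\otimes\Q=F$, and let $\Fp$ be a prime of $F$ above $p>c$. If $\rhobar_{\calA_t,\Fp}$ has small image, then
\[
\dd_{\ee(p)}(t)\ \le\ \frac{96}{p}\,\hh(t)+c\,\sqrt{\hh(t)+2}\;\log(\hh(t)+2).
\]
\end{theorem}

For $\kappa>1$, we say that \emph{$abc$ holds over $L$ with exponent $\kappa$} if $\hh(t)-\kappa\,\nn(t)$ is bounded above on $U(L)$. The $abc$ conjecture over $L$ is this assertion for all $\kappa>1$.

\begin{theorem}\label{T:big}
Let $\calA$ be as in Theorem~\ref{T:converse}. Assume that $abc$ holds over $L$ with an exponent $\kappa$ such that $\kappa\,(1/e_0+1/e_1+1/e_\infty)<1$. Then there is a constant $c$ such that, for all $\Fp\mid p>c$ and all $t\in U(L)$ with $\End_{\Lbar}(\calA_t)\otimes\Q=F$, the image of $\rhobar_{\calA_t,\Fp}$ contains a conjugate of $\SL_2(\F_p)$.

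In particular, for the fibres of $\calA$ and their quadratic twists, the Borel and Cartan cases of Conjecture~\ref{C:Darmon} hold, and the full conjecture holds at the primes $\Fp$ of degree one.
\end{theorem}

Any exponent $\kappa<r$ suffices in signature $(p,p,r)$, and any $\kappa<r/2$ in signature $(r,r,p)$. The classical route to such statements for elliptic curves goes through quotients of rank zero of modular Jacobians. No analogue of these is known for non-arithmetic triangle groups, and we use none.

The argument also applies directly to Frey representations (Definition~\ref{D:rep}). It then gives absolute constants, which do not depend on the dimension of any underlying abelian variety.

\begin{theorem}\label{T:uniform}
There is an absolute constant $c$ with the following property. Let $\rhobar$ be a Frey representation over a number field $L$, of signature $\ee$, with values in $\GL_2(\F_q)$, where $q$ is a power of $p$. Put $e=\max_i e_i$. If $t\in U(L)$ and the specialization $\rhobar_t$ has small image, then
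\[
\dd_\ee(t)\ \le\ \frac{96}{p}\,\hh(t)+c\,\sqrt{e}\,(\log q)\sqrt{\hh(t)+\log^2q}.
\]
\end{theorem}

\begin{corollary}\label{C:uniform}
Assume that $abc$ holds over $\Q$ with some exponent $\kappa<15/13$. Then there is an absolute constant $c$ such that, in the situation of Theorem~\ref{T:uniform}, if $p>c$ and $t\in\Q$ we have
\[
\hh(t)\le c\,\big(e\log^2q+\log\rad(D_L)\big),
\]
where $D_L$ is the discriminant of $L$.
\end{corollary}

These results fall short of Conjecture~\ref{C:Darmon} in three ways. Theorem~\ref{T:big} and Corollary~\ref{C:uniform} take an $abc$ inequality as a hypothesis; Theorems~\ref{T:converse} and~\ref{T:uniform} are unconditional. We treat Frey families only. Finally, we do not exclude images defined over a proper subfield of $\F_\Fp$.

\subsection{The method and earlier work}

The proof has three steps.

\smallskip\noindent{\bf Group theory.}
A prime contributing to the defect forces a local monodromy element of the family into the image of $\rhobar_t$. If the image is small, this element fixes one of at most $16$ lines. On the curve parametrizing lines, one of $16$ points above $t$ is therefore close, at that prime, to an unramified point above $0$, $1$ or $\infty$. There are at most two unramified points above each of these.

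\smallskip\noindent{\bf A height inequality.}
By Weil's decomposition theorem, the total proximity to one unramified point of a covering of degree $n$ is about $\hh(t)/n$. In the quantitative forms due to Sprind\v{z}uk, Bombieri~\cite{Bombieri} and D\`ebes~\cite{Debes}, the error is $O(\sqrt{\hh(t)})$ with a constant depending on the covering. Our coverings vary with $\Fp$, and even a constant polynomial in $n$ would be too large. We prove an upper bound in which the covering enters the error only through radii of convergence. The proof uses an interpolation determinant in the manner of Laurent. It is close in spirit to the capacity inequalities of Bost~\cite{Bost} and Bost--Charles~\cite{BostCharles}, and to the holonomy bounds of Calegari--Dimitrov--Tang~\cite{CDT}.

\smallskip\noindent{\bf Radii of convergence.}
These are controlled by a theorem of Dwork and Robba, except at the points of ramification index $p$, where we use the toric degeneration of the family.

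\smallskip
To conclude, we compare with an open image theorem of Masser--W\"ustholz type, as Bilu and Parent~\cite{BiluParent} did for the split Cartan case of Serre's question. The idea that a height conjecture should bound the torsion of elliptic curves goes back to Frey and Szpiro.

\subsection{Organisation of the paper}

Section~\ref{S:Frey} contains the definitions and the group theory. The height inequality is proved in Section~\ref{S:height}, and the local estimates in Section~\ref{S:local}. In Section~\ref{S:proofs} we deduce the results stated above.

Throughout, $T$ is the coordinate on $\PP^1$ and $G_k$ is the absolute Galois group of a field $k$.

\section{Frey representations and Frey families}\label{S:Frey}

\subsection{Frey representations}

We use the following variant of Darmon's definition.

\begin{definition}\label{D:rep}
Let $q$ be a power of a prime $p\ge5$, and let $\ee$ be a triple of odd primes. A \emph{Frey representation} of signature $\ee$ over $L$ is a continuous representation $\rhobar:G_{L(T)}\to\GL_2(\F_q)$ whose projectivization $\PP\rhobar$ has the following properties.
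\begin{enumerate}
\item The restriction of $\PP\rhobar$ to $G_{\Lbar(T)}$ is unramified outside $\{0,1,\infty\}$, and its inertia groups at $i$ have order $e_i$.
\item The group $G=\PP\rhobar(G_{\Lbar(T)})$ contains a conjugate of $\PSL_2(\F_p)$ in $\PGL_2(\Fbar_p)$.
\end{enumerate}
\end{definition}

The homomorphism $\PP\rhobar$ factors through $\pi_1(U_L)$. Fix $t\in U(L)$ and take it as base point. It gives a section $G_L\to\pi_1(U_L)$, whose image in $\PGL_2(\F_q)$ we denote by $H_t$. We say that $\rhobar_t$ has small image if $H_t$ contains no conjugate of $\PSL_2(\F_p)$. As $\SL_2(\F_p)$ is perfect, this agrees with the earlier definition for any linear representation with projective image $H_t$.

The action on $\PP^1(\F_{q^2})$ defines a finite \'etale covering of $U_L$. Let $X_{\rhobar}\to\PP^1$ be its smooth compactification. The geometric fibre above $t$ is the set $\PP^1(\F_{q^2})$, and the geometric components of $X_{\rhobar}$ correspond to the orbits of $G$.

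\begin{lemma}\label{L:group}
\begin{enumerate}
\item Every geometric component of $X_{\rhobar}$ has degree at least $p$ over $\PP^1$.
\item Above each of $0,1,\infty$, the curve $X_{\rhobar}$ has at most two unramified geometric points.
\item If $\rhobar_t$ has small image, there is a set $\Xi\subset\PP^1(\F_{q^2})$ with at most $16$ elements such that every element of $H_t$ of odd prime order fixes a point of $\Xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\PSL_2(\F_p)$ is generated by elements of order $p$ and has no fixed point on $\PP^1(\Fbar_p)$. So every point is moved by an element of $G$ of order $p$, which gives (1). A non-trivial element of $\PGL_2(\F_q)$ has one or two fixed points on $\PP^1(\Fbar_p)$, and they lie in $\PP^1(\F_{q^2})$. This gives (2).

For (3), Dickson's classification shows that $H_t$ fixes a point of $\PP^1(\Fbar_p)$, or is dihedral, or is one of $A_4$, $S_4$, $A_5$. In the first two cases the elements of odd order have a common fixed point. In the last case $H_t$ has at most $16$ subgroups of odd prime order, and we choose a fixed point for each.
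\end{proof}

\subsection{Frey families}\label{S:families}

\begin{definition}
Let $F$ be a totally real field of degree $g$, and let $\ee$ be a triple whose entries are odd primes or $\infty$. A \emph{Frey family} of signature $\ee$ over $L$ is an abelian scheme $\calA\to U_L$ of relative dimension $g$, with an embedding $\calO_F\to\End(\calA)$, such that:
\begin{enumerate}
\item the monodromy group $\Gamma$ acting on $H_1(\calA_t(\C),\Q)\simeq F^2$ is a Zariski dense subgroup of the algebraic group $\SL_2$ over $F$;
\item the local monodromy $\gamma_i$ at $i\in\{0,1,\infty\}$ has order $e_i$ in $\PSL_2(F)$.
\end{enumerate}
\end{definition}

If $e_i=\infty$, then $\pm\gamma_i$ is unipotent by the local monodromy theorem. In that case Zariski density is automatic, because the closure of $\Gamma$ is reductive. Up to isogeny and a permutation of $0,1,\infty$, the varieties of \cite[\S1.3]{Darmon} with $r,s$ odd primes are Frey families of signatures $(\infty,\infty,r)$, $(r,r,\infty)$ and $(r,s,\infty)$, over any number field over which their real multiplication is defined. The same holds for the family $J'_r(t)$ of \cite[\S2]{BCDF}, of signature $(r,r,\infty)$. Kraus' variety $J_r(a,b)$ is a quadratic twist of its fibre at $a^r/(a^r+b^r)$ \cite[\S3]{BCDF}.

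\begin{lemma}\label{L:family}
For all large $p$ and all $\Fp\mid p$, the action of $G_{L(T)}$ on $\calA[\Fp]$ is a Frey representation of signature $\ee(p)$.
\end{lemma}

\begin{proof}
For almost all $\Fp$, the reduction of $\gamma_i$ has projective order $e_i$ if $e_i$ is finite, and $p$ otherwise. By Dickson's classification, a finite subgroup of $\PGL_2(\Fbar_p)$ containing no conjugate of $\PSL_2(\F_p)$ satisfies the law $[[g_1,g_2],[g_3,g_4]]^{60}=1$. The group $\PSL_2(\C)$ satisfies no law. By Zariski density, this word takes a non-scalar value on $\Gamma$, and that value is non-scalar modulo almost all $\Fp$.
\end{proof}

We need the following consequence of the isogeny estimates of Masser--W\"ustholz and Gaudron--R\'emond. It is a weak form of a theorem of Lombardo \cite[Theorem~1.4]{Lombardo}.

\begin{theorem}\label{T:open}
There are constants $c$ and $\beta$, depending only on $L$ and $F$, such that for $A/L$ as in Conjecture~\ref{C:Darmon}, of stable Faltings height $h_{\rm Fal}(A)$, the image of $\rhobar_{A,\Fp}$ contains $\SL_2(\F_\Fp)$ whenever $\Fp\mid p>c\max(1,h_{\rm Fal}(A))^\beta$.
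\end{theorem}

In a fixed family we have $h_{\rm Fal}(\calA_t)\ll\hh(t)+1$, by Faltings' comparison with the moduli height. So if $\End_{\Lbar}(\calA_t)\otimes\Q=F$ and $\rhobar_{\calA_t,\Fp}$ has small image, then
\begin{equation}\label{E:isogeny}
\log p\ll_{\calA}\log(\hh(t)+2).
\end{equation}

\section{A height inequality for coverings}\label{S:height}

Let $E$ be a number field. For a place $w$ of $E$, let $|\cdot|_w$ extend the usual absolute value on $\Q$, let $\C_w$ be the completed algebraic closure of $E_w$, and put $\delta_w=[E_w:\Q_w]/[E:\Q]$.

Let $\pi:X\to\PP^1$ be a finite morphism of degree $n$, where $X$ is a smooth projective geometrically connected curve over $E$. Let $B$ be the coordinate ring of $X\setminus\pi^{-1}(\infty)$. If $x\in X(E)$ is unramified and lies above $\tau\ne\infty$, each $y\in B$ has an expansion $y_x\in E[[T-\tau]]$.

\begin{definition}
A real number $r>0$ is a \emph{$w$-radius} for $x$ if $y_x$ converges on the disc $|T-\tau|_w<r$ of $\C_w$ for every $y\in B$. For $t\in E$ in this disc, the homomorphism $y\mapsto y_x(t)$ defines a point of $X(E_w)$ above $t$, which we denote by $x_w(t)$.
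\end{definition}

These notions are unchanged when $E$ is enlarged.

\begin{proposition}\label{P:height}
Let $z,P\in X(E)$ be unramified points, above $0$ and $t\in U(E)$ respectively. For each place $w$, let $r_w\le1$ and $s_w\le1$ be $w$-radii for $z$ and $P$, both equal to $1$ for almost all $w$. Put
\[
R=\sum_w\delta_w\log\frac1{r_w},\qquad S=\sum_w\delta_w\log\frac1{s_w}.
\]
Let $\Sigma$ be a set of finite places $w$ at which $r_w=1$, $|t|_w<1$ and $z_w(t)=P$. Then
\[
\sum_{w\in\Sigma}\delta_w\log\frac1{|t|_w}\ \le\ \frac{\hh(t)+1}{n}+\sqrt{R\Big(S+\frac{2(\hh(t)+1)}{n}\Big)}.
\]
\end{proposition}

\begin{proof}
Write $m$ for the left hand side. We have $\pi_*\calO_X\simeq\bigoplus_{j=1}^n\calO(-d_j)$ with $d_j\ge0$. Hence there are $y_1,\dots,y_n\in B$ such that, for every $M$, the functions
\begin{equation}\label{E:basis}
T^ay_j,\qquad 1\le j\le n,\quad 0\le a\le M-d_j,
\end{equation}
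form a basis of $H^0(X,\calO(M\pi^*\infty))$. After scaling, the $y_j$ are integral over $\calO_E[T]$. Their monic equations give a constant $c_0$ and constants $c_w$, with $c_w=1$ for finite $w$, such that
\begin{equation}\label{E:growth}
|y_j|_w\le c_w\max(1,|T|_w)^{c_0}\qquad\text{on }X(\C_w)\setminus\pi^{-1}(\infty).
\end{equation}
We have no control on these constants, nor on the genus of $X$. They will disappear in a limit.

\smallskip\noindent\emph{The determinant.}
Let $k,l$ be positive integers. Let $M$ be the least integer such that $nM-k-l$ is at least twice the genus of $X$, so that $M=(k+l)/n+O(1)$. Send a function to the first $k$ coefficients of its expansion at $z$ and the first $l$ coefficients of its expansion at $P$. By Riemann--Roch, this maps $H^0(X,\calO(M\pi^*\infty))$ onto $E^{k+l}$. We may therefore choose $k+l$ of the functions~\eqref{E:basis} whose matrix of coefficients has a determinant $\Delta\ne0$.

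\smallskip\noindent\emph{Places outside $\Sigma$.}
Let $\varphi$ be one of the chosen functions. Put $\mu_w=\max(1,|t|_w)$ for finite $w$, and $\mu_w=2\max(1,|t|_w)$ for infinite $w$. By~\eqref{E:growth}, the series $\varphi_z$ is bounded by $c_w$ on $|T|_w<r_w$, and $\varphi_P$ is bounded by $c_w\mu_w^{M+c_0}$ on $|T-t|_w<s_w$. By Cauchy's inequality, their coefficients of index $a$ are at most $c_wr_w^{-a}$ and $c_w\mu_w^{M+c_0}s_w^{-a}$. Thus
\begin{equation}\label{E:outside}
\log|\Delta|_w\le\frac{k^2}2\log\frac1{r_w}+\frac{l^2}2\log\frac1{s_w}+l(M+c_0)\log\mu_w+\varepsilon_w,
\end{equation}
where $\varepsilon_w=0$ for finite $w$, and $\varepsilon_w=\log\big((k+l)!\,c_w^{k+l}\big)$ for infinite $w$.

\smallskip\noindent\emph{Places in $\Sigma$.}
Here $\varphi_z\in\calO_w[[T]]$. Re-expanding the series $y_z$ around $t$ gives a homomorphism of $E[T]$-algebras $B\to E_w[[T-t]]$ which lifts evaluation at $z_w(t)=P$. Since $\pi$ is unramified at $P$, it is the expansion at $P$. So the $k+l$ coefficients attached to $\varphi$ are the image of $\varphi_z$ under the map
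\[
\calO_w[[T]]\big/\big(T^k(T-t)^l\big)\longrightarrow\calO_w[T]/(T^k)\ \oplus\ \calO_w[T]/\big((T-t)^l\big).
\]
By Weierstrass division, the source is free with basis $1,T,\dots,T^{k+l-1}$. The determinant of the map is the confluent Vandermonde determinant $\pm t^{kl}$. Hence
\begin{equation}\label{E:inside}
\log|\Delta|_w\le-kl\log\frac1{|t|_w}.
\end{equation}

\smallskip\noindent\emph{Conclusion.}
All the terms on the right of~\eqref{E:outside} are non-negative, if we take $c_w\ge1$. Moreover $\sum_w\delta_w\log\mu_w\le\hh(t)+1$. The product formula, with~\eqref{E:outside} and~\eqref{E:inside}, gives
\[
kl\,m\le\frac{k^2}2R+\frac{l^2}2S+\frac{l(k+l)}n(\hh(t)+1)+O\big((k+l)\log(k+l)\big),
\]
where the implied constant does not depend on $k$ and $l$. Divide by $kl$ and let $k,l\to\infty$ with $k/l\to\lambda>0$. We obtain
\[
m\le\frac{\hh(t)+1}n+\frac\lambda2R+\frac1{2\lambda}\Big(S+\frac{2(\hh(t)+1)}n\Big).
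\]
The result follows on taking the infimum over $\lambda$.
\end{proof}

\section{Local estimates}\label{S:local}

Let $\rhobar$ be a Frey representation of signature $\ee$ over $L$, and let $t\in U(L)$. Fix a finite extension $E/L$ over which the geometric components of $X_{\rhobar}$, and all its points above $0,1,\infty$ and $t$, are defined. We state the results at the branch point $0$. Those at $1$ and $\infty$ follow by the substitutions $T\mapsto1-T$ and $T\mapsto1/T$, which preserve $\hh$.

\subsection{Radii of convergence}

We use two known facts about a finite \'etale Galois covering, of degree $d$, of an open disc of radius $r$ over $\C_\ell$.
\begin{itemize}
\item If $\ell\nmid d$, the covering is trivial \cite[\S6.3]{Berkovich}.
\item In general, it is trivial over each open subdisc of radius $r/(d\,\ell^{1/(\ell-1)})$, by a theorem of Dwork and Robba \cite[Theorem~3.1]{DworkRobba}. For $d\ge2$ this radius is at least $r/d^2$.
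\end{itemize}
Accordingly, put $\theta_w=|G|^{-2}$ if $w$ is a finite place dividing $|G|$, and $\theta_w=1$ at all other places. The integer $|G|\le q^3$ has at most $\log_2|G|$ prime factors, so
\begin{equation}\label{E:Theta}
1\le\Theta:=\sum_w\delta_w\log\frac1{\theta_w}\le27\log^2q.
\end{equation}

\begin{lemma}\label{L:radii}
Let $w$ be a place of $E$.
\begin{enumerate}
\item The number $\theta_w\min(1,|t|_w,|1-t|_w)$ is a $w$-radius for every point of $X_{\rhobar}$ above $t$.
\item The number $\theta_w^{e_0}$ is a $w$-radius for every unramified point of $X_{\rhobar}$ above $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The geometric components of $X_{\rhobar}$ are quotients of the Galois covering with group $G$ cut out by $\PP\rhobar$. This covering is \'etale over the disc $|T-t|_w<\min(1,|t|_w,|1-t|_w)$. Part (1) follows from the two facts above if $w$ is finite, and from simple connectedness if $w$ is infinite.

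For (2), substitute $T=u^{e_0}$ and normalize. The covering becomes \'etale over $|u|_w<1$, hence trivial over $|u|_w<\theta_w$. So $y_z(u^{e_0})$ converges there for every unramified $z$ above $0$ and every $y$.
\end{proof}

\subsection{Points of toric degeneration}

When $e_0=p$, the second part of Lemma~\ref{L:radii} is too weak for Theorem~\ref{T:converse}. In a Frey family one has instead a radius independent of $\Fp$. Integral models of the kind used below are familiar from the $G$-function method of Andr\'e and of Daw--Orr.

\begin{lemma}\label{L:cusp}
Let $\calA$ be a Frey family with $e_0=\infty$. There is an integer $N\ge1$, depending only on $\calA$, with the following property. Let $p$ be large, let $\rhobar$ be the representation on $\calA[\Fp]$ for some $\Fp\mid p$, and let $z$ be an unramified point of $X_{\rhobar}$ above $0$. Then $|N|_w$ is a $w$-radius for $z$ at every finite place $w$.
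\end{lemma}

\begin{proof}
We first construct a model independent of $p$. By Gabber's lemma~\cite{Deligne} and Chow's lemma, there are a finite extension $\mathcal M/L(T)$, a projective $\calO_L$-scheme $\mathcal S$, a semi-abelian scheme over $\mathcal S$, and a point $s\in\mathcal S(\mathcal M)$ at which the fibre is $\calA_{\mathcal M}$. Embed $\mathcal M$ in $L_1((u))$, with $L_1$ a number field and $T=u^b$.

After enlarging $L_1$, the point $s$ has homogeneous coordinates in $L_1[[u]]$ which are algebraic over $L_1(u)$, and whose constant terms are integral and generate the unit ideal. By Eisenstein's theorem, these coordinates lie in $\calO_{L_1}[[u]]$ once $u$ is replaced by $N_1u$ for a suitable integer $N_1$. In the same way we arrange that $\mathcal M$ lies in the fraction field of $\calO_{L_1}[[u]]$. The coordinates generate the unit ideal of this ring, so $s$ extends to it. We obtain a semi-abelian scheme $\calG$ over $\calO_{L_1}[[u]]$ whose generic fibre is the pull-back of $\calA$ by $T=(N_1u)^b$. Put $N=N_1^b$.

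Now let $p$ be large. We may assume $E\supset L_1$. Regard $\calG$ over $\Lambda=\calO_E[[u]]$, and let $\mathcal K$ be the fraction field of $\Lambda$. The local monodromy at $u=0$ is $\gamma_0^b$. It is a non-trivial unipotent element of $\SL_2(F)$, so $\gamma_0^b-1$ has rank $g$ over $\Q$. Hence the fibre of $\calG$ at $u=0$ over $E$ is a torus. The toric rank cannot drop under specialization, so all the fibres above the locus $u=0$ are tori. Over this locus the quasi-finite flat group scheme $\calG[p]$ therefore has constant rank $p^g$, and so is finite. As $\Lambda$ is $u$-adically complete, $\calG[p]$ has an open and closed subscheme $\mathcal H$, finite and flat of rank $p^g$ over $\Lambda$, with the same restriction to $u=0$ \cite[\S5.5]{EGA}.

Over $E[[u]]$ the scheme $\mathcal H$ is finite \'etale, so its geometric generic points are fixed by $\gamma_0^b$. For large $p$, the element $\gamma_0^b$ fixes exactly $p^g$ points of $\calA[p]$, namely one line in each $\calA[\Fp]$. So these are the generic points of $\mathcal H$, and the line in $\calA[\Fp]$ fixed by $\gamma_0^b$ is defined over $\mathcal K$.

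This line is the only point of $\PP^1(\F_{q^2})$ fixed by $\gamma_0^b$. It is therefore the point of $X_{\rhobar}$ over $E((u))$ given by the expansions at $z$. In other words, $y_z(Nu^b)\in\mathcal K$ for every $y$. If $y$ is integral over $\calO_E[T]$, then $y_z(Nu^b)\in\Lambda$, because $\Lambda$ is normal. Thus $y_z$ converges for $|T|_w<|N|_w$. Every $y\in B$ has a non-zero constant multiple which is integral, so the lemma follows.
\end{proof}

\subsection{Inertia at the primes of the defect}

The next lemma refines Beckmann's description~\cite{Beckmann} of inertia in specializations.

\begin{lemma}\label{L:inertia}
Let $v\nmid|G|$ be a finite place of $L$ with $e_0\nmid m_v(t,0)$, and let $w\mid v$ be a place of $E$. There is an element $\gamma\in H_t$ of order $e_0$ such that every point of $X_{\rhobar}$ above $t$ fixed by $\gamma$ has the form $z_w(t)$, for an unramified point $z$ above $0$ on the same component.
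\end{lemma}

\begin{proof}
Let $\ell$ be the residue characteristic of $v$. Let $k\subset\C_w$ be the completion of the maximal unramified extension of $L_v$, and let $\calO$ be its ring of integers. We write $\pi_1'$ for the maximal prime-to-$\ell$ quotient of a fundamental group. By Grothendieck's specialization theorem \cite[Exp.~XIII]{SGA1}, the map $\pi_1'(U_{\bar k})\to\pi_1'(U_\calO)$ is an isomorphism.

Let $\Pi$ be the quotient of $\pi_1(U_k)$ by the kernel of $\pi_1(U_{\bar k})\to\pi_1'(U_{\bar k})$. Since $\ell\nmid|G|$, the homomorphism $\PP\rhobar$ factors through $\Pi$. The kernel of $\Pi\to\pi_1'(U_\calO)$ meets the normal subgroup $\pi_1'(U_{\bar k})$ trivially, and so commutes with it. Its image in $\PGL_2(\F_q)$ centralizes $G$, and is therefore trivial. Thus $\PP\rhobar$ factors through $\pi_1'(U_\calO)$.

Put $\calO((T))=\calO[[T]][1/T]$. Since $v(t)>0$, the point $t:\Spec k\to U_\calO$ factors through $\Spec\calO((T))$. By Abhyankar's lemma, the connected Galois coverings of $\calO((T))$ of degree prime to $\ell$ are obtained by extracting roots of $T$. So $\PP\rhobar$ cuts out the covering $\calO((T^{1/e_0}))$, and its image there is generated by an element $\gamma$ of order $e_0$. As $e_0$ is prime and $e_0\nmid v(t)$, the field $k(t^{1/e_0})$ has degree $e_0$ over $k$. Hence the image of $G_k$ is $\langle\gamma\rangle$, and $\gamma\in H_t$.

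A point $P$ above $t$ fixed by $\gamma$ extends to a section of the covering over $\calO((T))$. This section sends functions integral over $\calO[T]$ into the normal ring $\calO[[T]]$. It is therefore the expansion at an unramified point $z$ above $0$, and setting $T=t$ gives $z_w(t)=P$.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\subsection{Bounding the defect}

We keep the notation of Section~\ref{S:local}. Say that $R\ge0$ is \emph{admissible at $0$} if there are numbers $r_w\le1$, equal to $1$ unless $w$ divides $|G|$, which are $w$-radii for all the unramified points of $X_{\rhobar}$ above $0$ and satisfy $\sum_w\delta_w\log(1/r_w)\le R$. Admissibility at $1$ and $\infty$ is defined by symmetry.

\begin{proposition}\label{P:defect}
Suppose that $\rhobar_t$ has small image and that $R$ is admissible at $0$, $1$ and $\infty$. Then
\[
\dd_\ee(t)\le96\,\frac{\hh(t)+1}p+96\sqrt{3R\,(\hh(t)+\Theta)}+3\log q.
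\]
\end{proposition}

\begin{proof}
At most one of the three numbers $m_v(t,i)$ is positive. So the places dividing $|G|$ contribute at most $\log|G|\le3\log q$ to the defect.

Let $V$ be the set of places $v\nmid|G|$ of $L$ with $e_0\nmid m_v(t,0)$, and let $W$ be the set of places of $E$ above $V$. Then
\begin{equation}\label{E:VW}
\sum_{v\in V}\deg v\le\sum_{v\in V}m_v(t,0)\deg v=\sum_{w\in W}\delta_w\log\frac1{|t|_w}.
\end{equation}
Let $\Xi$ be as in Lemma~\ref{L:group}(3), viewed as a set of points of $X_{\rhobar}$ above $t$. For $w\in W$, the element $\gamma$ of Lemma~\ref{L:inertia} has odd prime order, so it fixes some $P\in\Xi$. Therefore $W$ is the union of the sets
\[
\Sigma_{z,P}=\{w\in W:\ z_w(t)=P\},
\]
where $P\in\Xi$ and $z$ is an unramified point above $0$ on the component of $P$. By Lemma~\ref{L:group} there are at most $32$ such pairs, and each component has degree $n\ge p$.

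Apply Proposition~\ref{P:height} to each pair, with the radii $s_w$ of Lemma~\ref{L:radii}(1). These give $S\le\Theta+2\hh(t)$. Since $n\ge5$ and $\Theta\ge1$, we find
\[
\sum_{w\in\Sigma_{z,P}}\delta_w\log\frac1{|t|_w}\le\frac{\hh(t)+1}p+\sqrt{3R\,(\hh(t)+\Theta)}.
\]
So~\eqref{E:VW} is at most $32$ times this quantity. The same bound holds at $1$ and at $\infty$.
\end{proof}

\subsection{Frey representations}

\begin{proof}[Proof of Theorem~\ref{T:uniform}]
By Lemma~\ref{L:radii}(2), the number $R=e\Theta$ is admissible at all three points. The theorem follows from Proposition~\ref{P:defect} and~\eqref{E:Theta}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:uniform}]
The triangle group of signature $(3,3,3)$ is solvable and $G$ is not. Hence $\sum_i1/e_i\le13/15$. The radical of $t$ computed over $\Q$ exceeds its radical over $L$ by at most $\log\rad(D_L)$. By the hypothesis, \eqref{E:radical} and Theorem~\ref{T:uniform},
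\[
\hh(t)\le\kappa\Big(\frac{13}{15}+\frac{96}p\Big)\hh(t)+O\Big(\sqrt e\,(\log q)\sqrt{\hh(t)+\log^2q}+\log\rad(D_L)\Big).
\]
For large $p$, the coefficient of $\hh(t)$ on the right is at most a fixed number less than $1$. The bound follows.
\end{proof}

\subsection{Frey varieties}

In this subsection the implied constants depend only on $\calA$ and, in the second proof, on the $abc$ inequality that is assumed.

\begin{proof}[Proof of Theorem~\ref{T:converse}]
For large $p$, Lemma~\ref{L:family} shows that $\calA[\Fp]$ gives a Frey representation of signature $\ee(p)$, with $q\le p^g$. In particular $\Theta\ll\log^2p$. At a point $i$ with $e_i$ finite, $e_i\Theta$ is admissible by Lemma~\ref{L:radii}(2). At a point with $e_i=\infty$, take $r_w=|N|_w$ for $w$ dividing $|G|$, as Lemma~\ref{L:cusp} allows, and $r_w=1$ elsewhere, as Lemma~\ref{L:radii}(2) allows. This shows that $\log N$ is admissible. So some $R\ll\log^2p$ is admissible at all three points, and Proposition~\ref{P:defect} gives
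\[
\dd_{\ee(p)}(t)\le\frac{96}p\,\hh(t)+O\Big((\log p)\sqrt{\hh(t)+\log^2p}\Big).
\]
By~\eqref{E:isogeny}, the last term is $O\big(\sqrt{\hh(t)+2}\,\log(\hh(t)+2)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:big}]
Put $\sigma=\sum_i1/e_i$, so that $\kappa\sigma<1$. Let $p$ be large enough for Theorem~\ref{T:converse} to apply, and such that $\kappa(\sigma+99/p)\le(1+\kappa\sigma)/2$. Suppose that $\End_{\Lbar}(\calA_t)\otimes\Q=F$ and that $\rhobar_{\calA_t,\Fp}$ has small image. By~\eqref{E:radical} for $\ee(p)$ and Theorem~\ref{T:converse},
\[
\hh(t)\le\kappa\,\nn(t)+O(1)\le\frac{1+\kappa\sigma}2\,\hh(t)+O\big(\sqrt{\hh(t)+2}\,\log(\hh(t)+2)\big).
\]
Hence $\hh(t)$ is bounded independently of $p$ and $t$. Then~\eqref{E:isogeny} bounds $p$, which proves the first assertion.

A group containing a conjugate of $\SL_2(\F_p)$ with $p\ge5$ is not solvable, so it lies in no Borel subgroup and in no normalizer of a Cartan subgroup. If $\F_\Fp=\F_p$, that conjugate is $\SL_2(\F_\Fp)$ itself. Finally, quadratic twists do not change the projective image. This proves the second assertion.
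\end{proof}

\begin{remark}
Lemma~\ref{L:group}(3) explains two of our restrictions. The involutions of a large dihedral group do not have their fixed points in a set of bounded size, and neither do the elements of a subgroup $\PGL_2(\F_{q_0})\subset\PGL_2(\F_q)$. This is why the signatures consist of odd primes, and why the conclusion of Theorem~\ref{T:big} involves $\SL_2(\F_p)$ in place of $\SL_2(\F_\Fp)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMP} I. Alth\"ofer, K. M\"uller and \'A. Pint\'er, \emph{A cyclotomic class number criterion for $x^p+(x+1)^p=Y^q$}, arXiv:2612.45400.

\bibitem{Beckmann} S. Beckmann, \emph{On extensions of number fields obtained by specializing branched coverings}, J. Reine Angew. Math. \textbf{419} (1991), 27--53.

\bibitem{Berkovich} V. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES \textbf{78} (1993), 5--161.

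\bibitem{BCDF17} N. Billerey, I. Chen, L. Dieulefait and N. Freitas, \emph{A result on the equation $x^p+y^p=z^r$ using Frey abelian varieties}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4111--4117.

\bibitem{BCDF} N. Billerey, I. Chen, L. Dieulefait and N. Freitas, \emph{On Darmon's program for the generalized Fermat equation, I}, J. Reine Angew. Math. \textbf{822} (2025), 107--146. We follow the numbering of the longer arXiv version.

\bibitem{BiluParent} Yu. Bilu and P. Parent, \emph{Serre's uniformity problem in the split Cartan case}, Ann. of Math. \textbf{173} (2011), 569--584.

\bibitem{Bombieri} E. Bombieri, \emph{On Weil's ``th\'eor\`eme de d\'ecomposition''}, Amer. J. Math. \textbf{105} (1983), 295--308.

\bibitem{Bost} J.-B. Bost, \emph{Potential theory and Lefschetz theorems for arithmetic surfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999), 241--312.

\bibitem{BostCharles} J.-B. Bost and F. Charles, \emph{Quasi-projective and formal-analytic arithmetic surfaces}, arXiv:2206.14242.

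\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025), 627--702.

\bibitem{CPV} P.-J. Cazorla Garc\'ia, A. Pacetti and L. Villagra Torcomian, \emph{Trivial solutions in generalized Fermat equations}, arXiv:2611.10667.

\bibitem{Chiba} F. Chiba, \emph{The generalized Fermat equation $x^4+y^5=z^p$}, arXiv:2612.45399.

\bibitem{Darmon} H. Darmon, \emph{Rigid local systems, Hilbert modular forms, and Fermat's last theorem}, Duke Math. J. \textbf{102} (2000), 413--449.

\bibitem{Debes} P. D\`ebes, \emph{$G$-fonctions et th\'eor\`eme d'irr\'eductibilit\'e de Hilbert}, Acta Arith. \textbf{47} (1986), 371--402.

\bibitem{Deligne} P. Deligne, \emph{Le lemme de Gabber}, Ast\'erisque \textbf{127} (1985), 131--150.

\bibitem{DworkRobba} B. Dwork and P. Robba, \emph{On natural radii of $p$-adic convergence}, Trans. Amer. Math. Soc. \textbf{256} (1979), 199--213.

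\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem{Lombardo} D. Lombardo, \emph{Explicit surjectivity of Galois representations for abelian surfaces and $\GL_2$-varieties}, J. Algebra \textbf{460} (2016), 26--59.

\bibitem{MPV} D. Mocanu, A. Pacetti and L. Villagra Torcomian, \emph{On modularity of totally real rank 2 hypergeometric motives and Darmon's program}, arXiv:2612.18507.

\end{thebibliography}

\end{document}
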